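\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Exact}{\mathbf{Exact}}
\DeclareMathOperator{\dimh}{\dim_H}
\DeclareMathOperator{\vol}{vol}

\title{The dimension of intersections of $\Psi$-badly approximable sets; Schmidt's conjecture at every order of approximation}
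\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Jarn\'ik--Besicovitch theorem inside the set of badly approximable points. Consider systems of $m$ linear forms in $n\ge2$ variables and an arbitrary function $\Psi$ on $\Z^n$. We show that the $\Psi$-well approximable set keeps its Hausdorff dimension when it is intersected with countably many weighted badly approximable sets, with weights bounded away from zero, provided only that the individual approximations do not contradict bad approximability. It follows that weighted $\Psi$-badly approximable sets of any orders have a common point exactly when their weights form an antichain, and that the intersection then has the largest possible dimension. This contains both Schmidt's conjecture and the conjecture of Beresnevich and Velani for power functions in this setting. For simultaneous approximation in $\R^d$ we find the threshold up to which a weighted badly approximable vector can be well approximable. Below the threshold there is no loss of dimension, even for points of exact approximation order.
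\end{abstract}

\section{Introduction}\label{intro}

Fix integers $m\ge1$ and $n\ge2$. We write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the distance to the nearest integer vector, and $\Z^n_*$ for the set of non-zero integer row vectors. Any function $\Psi:\Z^n_*\to[0,\infty)$ determines a set of \emph{$\Psi$-well approximable} systems of linear forms,
\[
\W(\Psi):=\{X\in\R^{n\times m}:\ \|qX\|<\Psi(q)\ \text{ for infinitely many } q\in\Z^n_*\}.
\]
Inside it lie the \emph{$\Psi$-badly approximable} systems and those of \emph{exact order} $\Psi$:
\[
\Bad(\Psi):=\W(\Psi)\setminus\bigcap_{c>0}\W(c\Psi),\qquad
\Exact(\Psi):=\W(\Psi)\setminus\bigcup_{0<c<1}\W(c\Psi).
\]
A \emph{weight} is a vector $\sigma\in(0,\infty)^n$ with $\sigma_1+\dots+\sigma_n\le m$. It is \emph{critical} if equality holds. Put
\[
H_\sigma(q):=\max_j|q_j|^{1/\sigma_j},\qquad \Psi_\sigma:=\frac1{H_\sigma},\qquad
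\cB(\sigma):=\Big\{X:\ \inf_{q\in\Z^n_*}H_\sigma(q)\|qX\|>0\Big\}.
\]
Then $\Bad(\Psi_\sigma)=\W(\Psi_\sigma)\cap\cB(\sigma)$. For critical $\sigma$, Minkowski's theorem shows that $\W(\Psi_\sigma)$ is the whole space, and $\Bad(\Psi_\sigma)=\cB(\sigma)$ is the usual null set of weighted badly approximable systems. For other weights $\W(\Psi_\sigma)$ has less than full dimension. This paper is about the Hausdorff dimension $\dimh$ of intersections of such sets. We refer to \cite{Fa} for its definition and basic properties.

Two problems have shaped the subject. The first is that of Beresnevich and Velani \cite{BV08}, who asked whether $\Bad(\Psi)$ has the same dimension as $\W(\Psi)$. For real numbers the answer is given by the work of Bugeaud \cite{Bu03} and Bugeaud and Moreira \cite{BM11} on exact orders. Koivusalo, Levesley, Ward and Zhang \cite{KLWZ} settled the case of simultaneous approximation with power functions in every dimension. Bandi and de Saxc\'e \cite{BdS} obtained exact orders for general monotonic functions, and Bandi and Fregoli \cite{BF} for weighted power functions. For matrices and monotonic functions of $|q|$, see Schleischitz \cite{Schl} and He, Li and Wang \cite{HLW}. In all of these results the approximations that must occur and those that must not are measured by the same function.

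The second problem is Schmidt's conjecture \cite{Sc83} that the sets $\cB(\sigma)$ for two different critical weights have a common point. It was proved in the plane by Badziahin, Pollington and Velani \cite{BPV}, and for $m=1$ and all $n$ by Beresnevich \cite{Be15}. These sets are now known to be winning; see An \cite{An}, Beresnevich, Nesharim and Yang \cite{BNY}, and Wu \cite{Wu} for matrices. Here several functions are involved, but no approximation is required to occur beyond those that Minkowski's theorem guarantees.

The two problems are special cases of a single one: which approximations can be demanded of a point while others are forbidden? Neither theory answers this. A winning set can miss $\W(\Psi)$ altogether. The Mass Transference Principle \cite{BV06,AB} gives no information inside a null set such as $\cB(\sigma)$, a difficulty emphasised in \cite{KLWZ}. The closest earlier results are those on badly approximable points in a fixed line or affine subspace \cite{BPV,An,DS}. In the plane, for example, they can be applied fibre by fibre when $\Psi$ is supported on a coordinate axis.

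Call a set of weights \emph{admissible} if it is non-empty and at most countable, and the coordinates of its members are bounded away from zero. This condition is familiar from \cite{BPV,Be15}, and it holds for every non-empty finite set. Our first result is Schmidt's conjecture at every order of approximation.

\begin{theorem}\label{main}
Let $\cS$ be an admissible set of weights and let $B\subset\R^{n\times m}$ be an open ball. If there are $\sigma,\tau\in\cS$ with $\tau_j<\sigma_j$ for all $j$, then $\bigcap_{\sigma\in\cS}\Bad(\Psi_\sigma)$ is empty. Otherwise
\[
\dimh\Big(B\cap\bigcap_{\sigma\in\cS}\Bad(\Psi_\sigma)\Big)
=\inf_{\sigma\in\cS}\dimh\W(\Psi_\sigma)
=m(n-1)+\inf_{\sigma\in\cS}\frac{\sum_j\sigma_j+m\max_j\sigma_j}{1+\max_j\sigma_j}.
\]
\end{theorem}

We deduce this from a statement in which the approximating functions are arbitrary. They need not be monotonic, and their supports may be as sparse as we please.

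\begin{theorem}\label{general}
Let $\cS$ and $B$ be as above. Let $\cF$ be a non-empty, at most countable family of functions $\Z^n_*\to[0,\infty)$, each with infinite support. Suppose that for every $\sigma\in\cS$ there is $c_\sigma>0$ such that
\begin{equation}\label{compatible}
\Psi(q)\ge c_\sigma/H_\sigma(q)\qquad\text{whenever $\Psi\in\cF$ and $\Psi(q)\ne0$.}
\end{equation}
Then
\[
\dimh\Big(B\cap\bigcap_{\Psi\in\cF}\W(\Psi)\cap\bigcap_{\sigma\in\cS}\cB(\sigma)\Big)=\inf_{\Psi\in\cF}\dimh\W(\Psi).
\]
If $\cF=\{\Psi\}$ and $\dimh\W(\Psi)<mn$, then $\W(\Psi)$ may be replaced by $\Exact(\Psi)$ on the left.
\end{theorem}

In the simultaneous setting of \cite{KLWZ} there is a further obstruction. Let $d\ge2$ and $\tau\in(0,\infty)^d$. Let $\W_d(\tau)$ be the set of $x\in\R^d$ for which
\[
\max_i\,q^{\tau_i}\|qx_i\|<1
\]
has infinitely many solutions $q\in\N$. Let $\Exact_d(\tau)$ be the subset on which the left-hand side has lower limit $1$. When $\sum_i\tau_i>1$, a theorem of Rynne \cite{Ry98} states that
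\begin{equation}\label{rynne}
\dimh\W_d(\tau)=\min_{1\le j\le d}\frac{d+1+\sum_i\max(\tau_j-\tau_i,0)}{1+\tau_j}.
\end{equation}
For $r\in(0,1)^d$ with $\sum_ir_i=1$, let $\Bad_d(r)$ be the set of $x$ with $\inf_q\max_iq^{r_i}\|qx_i\|>0$. By transference \cite[Lemma 1]{Be15} this is the set $\cB(r)$ with $m=1$ and $n=d$. Write $r(I)=\sum_{i\in I}r_i$ and
\[
\Theta(\tau,r):=\max_{\emptyset\ne I\subset\{1,\dots,d\}}\ r(I)\,\min_{i\in I}\frac{1+\tau_i}{1+r_i}.
\]

\begin{theorem}\label{simultaneous}
Suppose that $\sum_i\tau_i>1$, and let $B\subset\R^d$ be an open ball. If $\Theta(\tau,r)>1$, then $\W_d(\tau)\cap\Bad_d(r)$ is empty. If $\Theta(\tau,r)<1$, then
\[
\dimh\big(B\cap\Exact_d(\tau)\cap\Bad_d(r)\big)=\dimh\W_d(\tau).
\]
\end{theorem}

\begin{remark}
Condition \eqref{compatible} excludes only the obvious obstruction. Suppose that $\cS$ is finite and that $\Psi$ is any function. Let $\Psi^c$ agree with $\Psi$ where $\Psi\ge c/H_\sigma$ for all $\sigma\in\cS$, and vanish elsewhere. Every point of $\W(\Psi)\cap\bigcap_\sigma\cB(\sigma)$ lies in some $\W(\Psi^c)$. Hence Theorem~\ref{general} gives, without any hypothesis on $\Psi$,
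\[
\dimh\Big(\W(\Psi)\cap\bigcap_{\sigma\in\cS}\cB(\sigma)\Big)=\sup_{c>0}\dimh\W(\Psi^c).
\]
In particular, for every infinite set of integer vectors there is a badly approximable $X$ such that $\|qX\|<|q|^{-n/m}$ for infinitely many $q$ in that set. For $m=n=1$ this would be a statement of Zaremba type about continued fractions with prescribed denominators. Our method needs $n\ge2$.
\end{remark}

\begin{remark}
If all the $\tau_i$ equal $\tau>1/d$, then $\Theta=(1+\tau)/(1+\max_ir_i)$. So the dimension $(d+1)/(1+\tau)$ found in \cite{KLWZ} is already attained inside $\Bad_d(r)$ when $\tau<\max_ir_i$, and the intersection is empty when $\tau>\max_ir_i$. If instead all the $r_i$ equal $1/d$ and $\tau_1\ge\dots\ge\tau_d$, then $\Theta<1$ means that $1+\tau_j<(d+1)/j$ for every $j$. Thus there are badly approximable vectors, in the classical sense, with $\prod_i\|qx_i\|<q^{-\omega}$ infinitely often, for any $\omega<(d+1)(1+\frac12+\dots+\frac1d)-d$.
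\end{remark}

\begin{remark}
We do not decide the boundary case $\Theta=1$ of Theorem~\ref{simultaneous}, and that theorem treats one weight $r$ at a time. We also do not know whether Theorems~\ref{main} and~\ref{general} hold for infinite sets of weights whose coordinates accumulate at zero.
\end{remark}

Section~\ref{outline} describes the method and reduces Theorem~\ref{main} to Theorem~\ref{general}. In \S\ref{step1} we build badly approximable points on small flat pieces of arbitrary direction. In \S\ref{step2} we show how to pass from one such piece to another. Theorems~\ref{general} and~\ref{simultaneous} are proved in \S\ref{step3}.

\section{Outline of the proofs}\label{outline}

Only the lower bounds for the dimension are difficult. For these we use the energy method \cite[\S4.3]{Fa}. The \emph{$t$-energy} of a random point is the expectation of $|X_1-X_2|^{-t}$, where $X_1,X_2$ are independent copies of it. If this is finite, then every Borel set containing the point with positive probability has dimension at least $t$. We obtain a suitable random point in three steps.

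\textbf{Step 1:} A \emph{plate} is a small $m$-dimensional cube of matrices $X+eu$, where $e$ is a fixed column and $u$ is a variable row. If $q\cdot e=0$ then $qX$ is constant on the plate, so an approximation by $q$ persists along it. We attach a potential to each plate. When the potential is less than $1$, the plate contains a Cantor subset of $\bigcap_\sigma\cB(\sigma)$ of dimension close to $m$. The constants are uniform in $e$.

\textbf{Step 2:} We show that a typical point obtained in this way lies on arbitrarily small plates of any other prescribed direction, again with small potential. Such a change of direction costs a factor in the approximation constants. Step 1 is designed to win this factor back, so the direction can be changed infinitely often.

\textbf{Step 3:} We shift the new plates slightly so that they satisfy a further inequality $\|qX\|<\Psi(q)$. First moment estimates show that the potential usually stays small, and a Fourier estimate controls the energy. Then we return to Step 1.

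Several ingredients are borrowed. Lemma~\ref{count} is a variant of the lattice point counting in \cite[\S3]{Be15}. The potential is in the spirit of the generalised Cantor sets of Badziahin and Velani \cite{BaV} and the potential games of Fishman, Simmons and Urba\'nski \cite{FSU}. Lemma~\ref{overlap} is the classical overlap estimate of Duffin and Schaeffer \cite{DuS}, and the treatment of multiples in \S\ref{linear} follows Catlin \cite{Ca}.

\subsection{Reductions and conventions}

We shall often use the following covering fact. For $h\in\Z^n_*$ and $0<\lambda\le1$, within a fixed bounded set,
\begin{equation}\label{cover}
\{X:\|hX\|\le\lambda\}\ \text{ is covered by $O(\lambda^m\rho^{-mn})$ balls of radius $\rho=\lambda/|h|$.}
\end{equation}
For a function $\Psi\le1/2$ with infinite support put
\begin{equation}\label{alpha}
\alpha(\Psi):=\sup\Big\{\alpha\in[0,m]:\ \sum_{\Psi(q)>0}|q|^m\big(\Psi(q)/|q|\big)^\alpha=\infty\Big\}.
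\end{equation}
In general put $\alpha(\Psi):=\alpha(\min(\Psi,1/2))$. Then $\dimh\W(\Psi)\le m(n-1)+\alpha(\Psi)$. This follows from \eqref{cover}, unless $\Psi>1/2$ infinitely often, in which case $\alpha(\Psi)=m$. We shall prove Theorem~\ref{general} by establishing the lower bound
\begin{equation}\label{goal}
m(n-1)+\inf_{\Psi\in\cF}\alpha(\Psi).
\end{equation}
This also recovers the formula $\dimh\W(\Psi)=m(n-1)+\alpha(\Psi)$ for these functions (compare \cite{Ry92}). Truncation preserves \eqref{compatible}, with $\min(c_\sigma,1/2)$ in place of $c_\sigma$, and it changes only finitely many values when $\alpha(\Psi)<m$. So we may assume that $\Psi\le1/2$ for all $\Psi\in\cF$.

\begin{proof}[Deduction of Theorem~\ref{main}]
If $\tau_j<\sigma_j$ for all $j$, then $H_\sigma(q)/H_\tau(q)\to0$ as $|q|\to\infty$. Hence $\W(\Psi_\tau)\cap\cB(\sigma)=\emptyset$.

Suppose that there is no such pair. For $\tau\in\cS$ let $\Psi'_\tau$ be the restriction of $\Psi_\tau$ to those $q$ that satisfy $T^{\tau_j}\le q_j\le(2T)^{\tau_j}$ for all $j$, for some $T\in\{2,4,8,\dots\}$. Given $\sigma\in\cS$, there is $j$ with $\sigma_j\le\tau_j$. So for these $q$ we have $H_\sigma(q)\ge T\ge H_\tau(q)/2$, and the family $\{\Psi'_\tau\}$ satisfies \eqref{compatible} with $c_\sigma=1/2$. For both $\Psi_\tau$ and $\Psi'_\tau$, the series in \eqref{alpha} diverges exactly when
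\[
\sum_j\tau_j+(m-\alpha)\max_j\tau_j-\alpha\ge0.
\]
The result now follows from the lower bound \eqref{goal}.
\end{proof}

From now on $\cS$ is enumerated by $k=1,2,\dots$, the list being possibly finite, and $H_k$ is the height belonging to the $k$th weight. Fix $a\in(0,1]$ such that all coordinates of all weights are at least $a$. The letter $C$ denotes constants depending only on $m,n,a$. We first choose a small $\eps>0$ with $1/\eps\in\N$, and then a large integer $R$. Put
\[
\theta=m-\eps,\qquad K_k=R^{k/\eps},\qquad A_k=R^{(5+2m/a)k}.
\]
Thus $R\le K_k^\eps$ and $4\le A_k\le K_k^{C\eps}\le K_k$. Finally we choose numbers
\begin{equation}\label{kappa}
0<\kappa_k\le K_k^{-7/a}.
\end{equation}
They must also be small enough for Lemma~\ref{class} and, in Theorem~\ref{general}, at most half the corresponding $c_\sigma$. A \emph{pair} means a pair $(k,h)$ with $h\in\Z^n_*$. Its \emph{threshold} is
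\[
\delta_{k,h}:=\kappa_k/H_k(h).
\]
Implied constants may depend on $m,n,a,\eps$. Up to the end of the proof of Lemma~\ref{restart} they are independent of $R$, $k$ and $\kappa_k$, except where a subscript indicates otherwise.

\section{Step 1: A Cantor set on a plate}\label{step1}

A \emph{direction} is a column $e\in\R^n$ with $|e|=1$. Given $e$ and the $k$th weight $\sigma$, put
\[
N_k(T):=\sum_j|e_j|\,T^{\sigma_j}\qquad(T>0).
\]
If $H_k(h)\le T$ then $|h\cdot e|\le N_k(T)$. Also $z^aN_k(T)\le N_k(zT)\le z^mN_k(T)$ for $z\ge1$.

For $M,T\ge1$ there are $O(MT^{m-a})$ vectors $h$ with $H_k(h)\le T$ and $|h\cdot e|\le M$. To see this, choose last a coordinate $h_j$ with $|e_j|=1$. Consequently
\begin{equation}\label{sparse}
\sum_{|h\cdot e|\le M,\ H_k(h)\ge T}H_k(h)^{-m+a/2}\ll MT^{-a/2}.
\end{equation}

\begin{lemma}\label{count}
Fix $k$, $e$ and $X$. Let $T,b>0$, and suppose that $\|hX\|>b$ for all $h\in\Z^n_*$ with $H_k(h)\le T$. For $Y,Z\ge1$ let
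\[
\cA=\{h\in\Z^n_*:\ H_k(h)\le YT,\ \|hX\|\le Zb\}.
\]
\begin{enumerate}[\rm(i)]
\item For $M\ge1$, the number of $h\in\cA$ with $|h\cdot e|\le MN_k(T)$ is $\ll(YZ)^m\min(1,MY^{-a})$.
\item If $YZTb<1/(m+n)!$, then $\#\cA\ll(YZ)^m/\min(Y^a,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\cA$ choose $p\in\Z^m$ nearest to $hX$, and send $h$ to
\[
\big((hX-p)/b,\ h_1T^{-\sigma_1},\dots,h_nT^{-\sigma_n}\big)\in\R^{m+n}.
\]
The hypothesis, applied to differences, shows that the images are more than $1$ apart. They lie in a box with half-sides $Z,\dots,Z,Y^{\sigma_1},\dots,Y^{\sigma_n}$. These are all at least $1$, and their product is at most $(YZ)^m$. So $\#\cA\ll(YZ)^m$.

Consider those images that satisfy $|\xi\cdot y|\ll M|\xi|$ for some fixed $\xi\ne0$. Take a coordinate on which $|\xi|$ is attained. Once the other coordinates are confined to unit intervals, this one is confined to an interval of length $O(M)$. So the corresponding half-side may be replaced by $M$ in the count. In (i) this coordinate is one of the last $n$, and its half-side is at least $Y^a$.

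In (ii) we may assume that $YT\ge1$, since otherwise $\cA$ is empty. Any $m+n$ of the vectors $(hX-p,h)$ have an integer determinant of size at most $(m+n)!\,(YZTb)^m<1$. So all the images lie in a hyperplane, and the preceding argument applies with $M=1$.
\end{proof}

For $s\in\N$ define the \emph{plate of level $s$}
\[
P(X,e,s):=\{X+eu:\ u\in[0,R^{-s}]^m\}.
\]
It splits into $R^m$ plates of level $s+1$, its \emph{children}. On it each coordinate of $hX$ varies over an interval of length
\[
\lambda_s(h):=R^{-s}|h\cdot e|.
\]
Let $T_{k,s}$ be the solution $T$ of $R^{-s}TN_k(T)=\kappa_k$. It is continuous in $e$, and it increases to infinity with $s$. We say that $(k,h)$ is \emph{visible at level $s$} if
\begin{equation}\label{visible}
|h\cdot e|\le N_k(T_{k,s+k/\eps}),\qquad\text{or equivalently}\qquad \lambda_s(h)\le K_k\kappa_k/T_{k,s+k/\eps}.
\end{equation}
Every pair is visible from some level onwards. Using the first form of \eqref{visible} when $T_{k,s+k/\eps}<1$, and the second otherwise, we see that
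\begin{equation}\label{short}
\lambda_s(h)\le n\quad\text{for every pair visible at level $s$.}
\end{equation}
The \emph{potential} of the plate is
\[
U_s(X,e):=\sum_{\substack{(k,h)\text{ visible at level }s\\ \|hX\|\le\delta_{k,h}+\lambda_s(h)}}
\min\Big(1,\frac{R\,\delta_{k,h}}{\lambda_s(h)}\Big)^{\theta},
\]
where the minimum is $1$ if $\lambda_s(h)=0$. The contribution of each pair is an upper semicontinuous function of $(X,e)$. We write $E^\rho$ for the closed $\rho$-neighbourhood of a set $E$.

\begin{lemma}\label{cantor}
Suppose that $U_{s_0}(X,e)<1$, and let $\omega_0$ be normalised Lebesgue measure on $P(X,e,s_0)$. Then this plate carries a probability measure $\omega$, depending measurably on $X$, with the following properties.
\begin{enumerate}[\rm(i)]
\item For $\omega$-almost every $X'$ we have $\|hX'\|>\delta_{k,h}$ for all pairs, and $\|hX'\|>A_k\delta_{k,h}$ for all pairs not visible at level $s_0$.
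\item For every Borel set $E$ and every $0<\rho\le1$ we have $\omega(E)\le2\rho^{-\eps/2}\omega_0(E^\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta'_{k,h}=\delta_{k,h}$ if $(k,h)$ is visible at level $s_0$, and $\delta'_{k,h}=A_k\delta_{k,h}$ otherwise. Say that $(k,h)$ \emph{meets} a plate if $\|hX'\|\le\delta'_{k,h}$ for some point $X'$ of that plate. For a descendant $P$ of level $s\ge s_0$ let
\[
V(P)=\sum\min\big(1,R\delta'_{k,h}/\lambda_s(h)\big)^\theta,
\]
summed over the pairs that are visible at level $s$ and meet $P$. The initial plate has $V\le U_{s_0}(X,e)<1$. We claim that if $V(P)<1$, then the mean of $V$ over the children of $P$ is less than $1/2$.

\emph{Pairs visible at level $s$.} If such a pair meets $P$, its term in $V(P)$ is less than $1$, so $\delta'_{k,h}<\lambda_s(h)/R$. Together with \eqref{short}, this shows that it meets only $O(1)$ children. In each of them its term grows by a factor of at most $R^\theta$. These pairs therefore contribute $O(R^{-\eps})V(P)<1/4$ to the mean.

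\emph{Pairs that become visible at level $s+1$.} Fix $k$ and drop it from the notation. Put
\[
T=T_s,\qquad T'=T_{s+k/\eps},\qquad b=\kappa/T,\qquad \gamma=a/(m+1),
\]
and fix $X'\in P$. If $H(h)\le T$, then $h$ is visible at level $s$ and $\lambda_s(h)\le b\le\delta'_h$. Its term would be $1$, so it does not meet $P$, and $\|hX'\|>b$. Thus Lemma~\ref{count} applies at $X'$.

Since $T'N(T')=K\,TN(T)$, we have
\[
K^\gamma\le(T'/T)^a\le N(T')/N(T)\le K.
\]
Let $\lambda=R^{-s}N(T')=K\kappa/T'$ and $Z=2R\lambda/b$, so that $K^\gamma\le Z\le2K^2$. A newly visible $h$ satisfies
\[
N(T')<|h\cdot e|\le RN(T')\le K^2N(T).
\]
Hence $H(h)>T'$ and $\delta'_h\le\lambda<\lambda_s(h)\le R\lambda$. If $h$ meets $P$, then $\|hX'\|\le Zb$.

Group these $h$ according to the power of two $Y$ with $YT/2<H(h)\le YT$. Then $Y^a\ge K^\gamma$. In any child the term of $h$ is at most
\[
(R^2\delta'_h/\lambda)^\theta\le\big(4R^3A/(YZ)\big)^\theta.
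\]
If $Y\le K^{4/a}$, then $YZTb=YZ\kappa\le2/K$ by \eqref{kappa}. By Lemma~\ref{count}(ii) the group then has $\ll(YZ)^mK^{-\gamma}$ members. If $Y>K^{4/a}$, then Lemma~\ref{count}(i) with $M=K^2$ shows that it has $\ll(YZ)^mY^{-a/2}$ members. So the total contribution to any child is
\[
\ll(R^3A)^\theta Z^\eps\Big(K^{-\gamma}\sum_{Y\le K^{4/a}}Y^\eps+\sum_{Y>K^{4/a}}Y^{\eps-a/2}\Big)\ll K^{C\eps-\gamma}\le K^{-\gamma/2}.
\]
For large $R$ the sum of these contributions over $k$ is less than $1/4$. This proves the claim.

By the claim, whenever $V(P)<1$ at least half of the children of $P$ have $V<1$. Define $\omega$ by sharing the mass of $P$ equally among those children. For a fixed pair and large $s$, the pair is visible and $\lambda_s(h)\le\delta'_{k,h}$, so it meets no retained plate of level $s$. This gives (i).

For (ii), let $i\ge0$ be minimal with $R^{-s_0-i}\le\rho$. The plates of level $s_0+i$ that intersect $E$ lie in $E^\rho$. Each has been assigned at most $2^i$ times its $\omega_0$-measure. Finally $2^i\le2\rho^{-\eps/2}$, provided that $R^{\eps/2}\ge2$.
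\end{proof}

\section{Step 2: Passing from one plate to another}\label{step2}

Call a pair \emph{exceptional for $X$} if $\|hX\|\le A_k\delta_{k,h}$. Let $\cM$ be the class of probability measures $\mu$ on $\R^{n\times m}$ with bounded support such that
\begin{enumerate}[(M1)]
\item every ball of radius $\rho$ has measure $\ll_\mu\rho^{mn-\eps/2}$;
\item for $\mu$-almost every $X$ we have $\|hX\|>\delta_{k,h}$ for all pairs, and only finitely many pairs are exceptional for $X$.
\end{enumerate}
By \eqref{cover}, condition (M1) implies that
\begin{equation}\label{slab}
\mu\{X:\|hX\|\le\lambda\}\ll_\mu\lambda^m(|h|/\lambda)^{\eps/2}\qquad(h\in\Z^n_*,\ \lambda>0).
\end{equation}
We also note that $|h|\le H_k(h)^m$. Define
\[
U^*_s(X,e):=\sum_{\substack{(k,h)\text{ visible at level }s\\ A_k\delta_{k,h}<\|hX\|\le4\lambda_s(h)}}\Big(\frac{R\,\delta_{k,h}}{\lambda_s(h)}\Big)^\theta.
\]
Since $A_k\ge4$, this sum includes every visible, non-exceptional pair with
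\begin{equation}\label{slack}
\|hX\|\le2\delta_{k,h}+\lambda_s(h).
\end{equation}
If $X$ is as in (M2), then its exceptional pairs do not contribute to $U_s(X,e)$ once $s$ is large. So $U_s(X,e)\le U^*_s(X,e)$ for all large $s$.

\begin{lemma}\label{restart}
Let $\mu\in\cM$ and let $e$ be any direction. For $\mu$-almost every $X$,
\[
\limsup_{S\to\infty}\frac1S\sum_{s=1}^SU_s^*(X,e)\le\frac1{10}.
\]
\end{lemma}

\begin{proof}
First consider the pairs with $|h\cdot e|\le1$. Summing a geometric series, we see that each contributes $\ll_R(\delta_{k,h}/\|hX\|)^\theta$ over all levels. By \eqref{slab} the integral of this quantity is $\ll_{R,\mu}\kappa_k^\theta H_k(h)^{-m+C\eps}$. This is summable by \eqref{sparse} and \eqref{kappa}. So for almost every $X$ these pairs make a bounded contribution to the sum over $s$.

Now fix $X$ as in (M2), and consider the pairs with $|h\cdot e|>1$. If such a pair contributes at a level $s\le S$, then $R^{-S}<\lambda_s(h)\le n$. So $\Lambda/2<\lambda_s(h)\le\Lambda$ for one of $O(S\log R)$ powers of two $\Lambda\le 2n$. Given $h$ and $\Lambda$ there is at most one such $s$.

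Fix $k$ and $\Lambda$, drop $k$ from the notation, and put
\[
b=4\Lambda,\qquad T=A\kappa/b.
\]
Every non-exceptional $h$ with $H(h)\le T$ has $\|hX\|>b$. The same is true of the exceptional $h$, except for finitely many choices of $(k,\Lambda)$. Apart from those choices, Lemma~\ref{count} applies.

A contributing $h$ has $A\kappa/H(h)<\|hX\|\le b$, so $H(h)>T$. By \eqref{visible} we have $T_{s+k/\eps}\le2K\kappa/\Lambda\le8KT$, and hence $|h\cdot e|\le(8K)^mN(T)$. If $YT/2<H(h)\le YT$, then the term of $h$ is at most $(16R/(AY))^\theta$. We apply Lemma~\ref{count}(i) with $Z=1$ and sum over powers of two $Y\ge2$. The contribution of $(k,\Lambda)$ is
\[
\ll(R/A)^\theta\sum_YY^\eps\min(1,K^mY^{-a})\ll(R/A)^\theta K^{m\eps/a}\le R^{-2k},
\]
by the choice of $A$ and because $\theta\ge1/2$.

For each of the finitely many excluded $(k,\Lambda)$, the same calculation is valid with $A$ replaced by $1$, since $\|hX\|>\delta_{k,h}$ for all $h$. It gives a finite bound independent of $S$. The upper limit in the lemma is therefore $O(R^{-2}\log R)$, which is at most $1/10$ for large $R$.
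\end{proof}

The integer $R$ is now fixed. From here on implied constants may depend on $R$, on the $\kappa_k$ and on the measure $\mu$ under consideration.

\subsection{Moving a measure}

Let $X$ be a random point with law $\mu\in\cM$. Suppose that, given $X$, we choose a triple $(X',e,s)$ at random. We require that $(e,s)$ takes only finitely many values, and that the law of $X'$ has bounded support and a bounded density. If $U_s(X',e)<1$ we speak of \emph{success}, and we choose $X''$ according to the measure $\omega$ on $P(X',e,s)$ given by Lemma~\ref{cantor}. Otherwise we put $X''=X$. We call $X''$ a \emph{move} of $X$.

The law of $X''$ is $\mu_0+\mu_1$, where $\mu_0\le\mu$ comes from failure and $\mu_1$ comes from success. Let $\widetilde X$ be uniformly distributed on $P(X',e,s)$. Lemma~\ref{cantor}(ii) gives
\begin{equation}\label{compare}
\PP(\text{success and }X''\in E)\le2\rho^{-\eps/2}\,\PP(\widetilde X\in E^\rho)\qquad(0<\rho\le1).
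\end{equation}
This holds conditionally on the choices that produced $(X',e,s)$, so $E$ may depend on them.

\begin{lemma}\label{class}
The law of every move belongs to $\cM$. If the $\kappa_k$ are small enough, then $\cM$ contains a measure supported on a compact subset of $B$.
\end{lemma}

\begin{proof}
The point $\widetilde X$ has a bounded density, so \eqref{compare} gives (M1) for $\mu_1$. By Lemma~\ref{cantor}(i), after a success all the inequalities $\|hX''\|>\delta_{k,h}$ hold, and only pairs visible at level $s$ can be exceptional. By \eqref{short} these satisfy $|h\cdot e|\le nR^s$. By \eqref{slab} for $\mu_1$ and \eqref{sparse}, the expected number of exceptional pairs among them is at most a constant times $\sum_k(A_k\kappa_k)^{1/2}$, which is finite. This proves (M2).

For the second statement take $e=(1,0,\dots,0)$ and $X'$ uniform in $\frac12B$. Take $s$ so large that all the resulting plates lie in $\frac34B$. If $\kappa_kK_kR^s<1$ for all $k$, then only pairs with $h_1=0$ are visible at level $s$. So $U_s(X',e)$ has expectation $\ll_B\sum_k\kappa_k^m$, with a constant independent of the $\kappa_k$. For small $\kappa_k$ success has positive probability. By the argument above, the law of $X''$ conditioned on success lies in $\cM$.
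\end{proof}

For a measure $\nu$ write $\Gamma_\rho(\nu)=\sum_D\nu(D)^2$, summed over the cubes $D$ of the grid of side $\rho$. Two independent points with law $\nu$ lie within $\rho$ of each other with probability $\ll\Gamma_\rho(\nu)$.

\begin{lemma}\label{limit}
Let $0<t<t'$. Let $E_1,E_2,\dots$ be closed sets, let $G_1,G_2,\dots$ be open sets, and let $p_1,p_2,\ldots\in[0,1]$. Suppose that for every $j$ and every $X$ with law in $\cM$ there is a sequence of moves $X^{(l)}$ of $X$, with laws $\mu^{(l)}$, such that
\begin{enumerate}[\rm(a)]
\item $|X^{(l)}-X|\to0$ uniformly as $l\to\infty$;
\item $\mu^{(l)}(G_j)\ge p_j$;
\item $\Gamma_\rho(\mu^{(l)})\ll\rho^{t'}$, uniformly in $l$ and in $0<\rho\le1$;
\item $\mu^{(l)}(E_i)\le b_i+b_{i,l}$, where $b_i,b_{i,l}\ge0$, $\sum_ib_i<\infty$, and $\sum_ib_{i,l}\to0$ as $l\to\infty$.
\end{enumerate}
Then there is a random point $X_\infty\in B\cap\bigcap_{\sigma\in\cS}\cB(\sigma)$ of finite $t$-energy such that $\PP(X_\infty\in G_j)\ge p_j-2^{-j}$ for all $j$. Almost surely it lies in the interior of only finitely many $E_i$.
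\end{lemma}

\begin{proof}
Let $J(X)$ be the $t$-energy of $X$ plus $\sum_i\PP(X\in E_i)$. By (c) and (d), $J(X^{(l)})$ is finite for large $l$. By (c) the random variables defining the $t$-energies of the $X^{(l)}$ are uniformly integrable, so by (a) these energies converge to that of $X$. Since each $E_i$ is closed, (a) and (d) then give $\limsup_lJ(X^{(l)})\le J(X)$.

Start from the point $X_0$ provided by Lemma~\ref{class}. For $j\ge1$ let $X_j$ be one of the moves of $X_{j-1}$ associated with $G_j$. We can arrange that $J(X_1)<\infty$ and $J(X_j)\le J(X_{j-1})+2^{-j}$ for $j\ge2$. Once $X_j$ is chosen, there is $d_j>0$ such that the ball of radius $d_j$ about $X_j$ lies in $G_j$ with probability at least $p_j-2^{-j}$. By (a) we can make all later displacements add up to less than $d_j$. We can also keep all the points in a fixed compact subset of $B$.

The $X_j$ then converge to a point $X_\infty\in B$ with $\PP(X_\infty\in G_j)\ge p_j-2^{-j}$. Almost surely $\|hX_\infty\|\ge\delta_{k,h}$ for all pairs, so $X_\infty$ lies in every $\cB(\sigma)$. By Fatou's lemma both its $t$-energy and $\sum_i\PP(X_\infty\in\operatorname{int}E_i)$ are finite. The last assertion follows from the Borel--Cantelli lemma.
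\end{proof}

\section{Step 3: Construction of a measure on the well approximable points}\label{step3}

It remains to construct moves that satisfy (a)--(d). We need two standard estimates.

\begin{lemma}\label{overlap}
Let $g,l\in\N$ and $W,\lambda>0$. Let $y=b/g+w$, where $b$ is uniform in $\{0,\dots,g-1\}$ and, independently, $w$ is uniform in $[0,W]$.
\begin{enumerate}[\rm(i)]
\item The probability that $|ly-p|\le\lambda$ for some integer $p\ne lb/g$ is at most $6\lambda$.
\item For every real $c$,
\[
\PP(\|ly+c\|\le\lambda)\le6\lambda+\frac{\gcd(l,g)}g\min\Big(1,\frac{2\lambda}{lW}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\gcd(l,g)$. As $b$ and $p$ vary, $z=lb/g-p$ runs $D$ times through $(D/g)\Z$. For a given $z$, the inequality $|z+lw+c|\le\lambda$ has probability at most $\min(1,2\lambda/(lW))$, and it is impossible unless $|z+c|\le\lambda+lW$. There are at most $1+2(\lambda+lW)g/D$ such $z$. If $c=0$, at most $2(\lambda+lW)g/D$ of them are non-zero. Multiplying by $D/g$ gives both statements.
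\end{proof}

For $0<\psi\le1$, the function $\psi^{-1}\mathbf 1(\|y\|\le3\psi)$ on $\R$ is bounded by a constant times a Fej\'er kernel of degree at most $1/\psi$. That kernel is non-negative and its Fourier coefficients lie in $[0,1]$. We call it the \emph{Fej\'er majorant}.

\begin{lemma}\label{fourier}
Suppose that in a move the density of $\widetilde X$ is at most a $\Z^{mn}$-periodic trigonometric polynomial $F\ge0$, and that all the plates lie in a fixed bounded set. Then for $0<t\le mn$ and $0<\rho\le1$,
\[
\Gamma_\rho(\mu_1)\ll\rho^{t-\eps}\sum_\xi|\widehat F(\xi)|^2(1+|\xi|)^{t-mn}.
\]
\end{lemma}

\begin{proof}
By \eqref{compare}, $\Gamma_\rho(\mu_1)$ is at most a constant times $\rho^{-\eps}\iint F(x)F(y)\mathbf 1(\|x-y\|\le3\rho)\,dx\,dy$, the integrals being taken over the torus. Using the Fej\'er majorant in each coordinate, the double integral is $\ll\rho^{mn}\sum_{|\xi|\le1/\rho}|\widehat F(\xi)|^2$. For these $\xi$ we have $\rho^{mn-t}\ll(1+|\xi|)^{t-mn}$.
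\end{proof}

\subsection{Proof of Theorem~\ref{general}}\label{linear}

By \eqref{compatible}, every $\Psi\in\cF$ satisfies $\Psi(q)\gg|q|^{-1/a}$ on its support. Hence $\inf_\Psi\alpha(\Psi)>0$. Fix $0<\alpha<\inf_\Psi\alpha(\Psi)$ and put $t_0=m(n-1)+\alpha$. Let $\Psi_1,\Psi_2,\dots$ list each member of $\cF$ infinitely often, and let
\[
G_j=\bigcup_{|q|>j}\{X:\|qX\|<\Psi_j(q)\},\qquad p_j=1-2^{-j}.
\]
We shall verify the hypotheses of Lemma~\ref{limit} with $t'=t_0-C\eps$. For the first assertion of the theorem the sets $E_i$ are empty. Then $X_\infty$ lies almost surely in all but finitely many $G_j$, and so in every $\W(\Psi)$. Since $\eps$ and $\alpha$ are arbitrary, this gives the lower bound \eqref{goal}.

Fix $j$, write $\Psi=\Psi_j$, and let $X$ have law $\mu\in\cM$.

\medskip\noindent\textbf{Choice of the vectors $q$.}
For each $q$ choose a direction $e(q)$ with $q\cdot e(q)=0$. This is possible because $n\ge2$. The series in \eqref{alpha} diverges, so for infinitely many powers of two $Q$ its terms with $Q\le|q|<2Q$ add up to at least $(\log Q)^{-2}$. Split these terms according to the dyadic size of $\Psi(q)$, and according to the position of $e(q)$ to within $1/\log Q$. This gives arbitrarily large $Q$, numbers $\psi\in[Q^{-2/a},1/2]$ and non-empty sets
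\[
\cQ\subset\{q:\ Q\le|q|<2Q,\ \psi\le\Psi(q)<2\psi\}
\]
such that
\begin{equation}\label{block}
\#\cQ\ge Q^{\alpha-m-\eps}\psi^{-\alpha}.
\end{equation}
After passing to a subsequence, there is a direction $e_\infty$ with $\max_{q\in\cQ}|e(q)-e_\infty|\to0$. Below, $Q$ is a large member of this subsequence. Put $\zeta=Q^{-\eps}$ and $\rho_0=Q^{-1/2}$.

For $q\in\cQ$ write $q=gq^0$ with $g\in\N$ and $q^0$ primitive. Let $\Omega_q$ be the set of $X'$ for which every coordinate of $qX'$ has the form
\[
b+w,\qquad b\in\Z,\quad\gcd(b,g)=1,\quad(1-\zeta)\Psi(q)<w<\Psi(q).
\]
This is a condition on $q^0X'$ modulo $\Z^m$. Let $f_q$ be the indicator function of $\Omega_q$, normalised to have mean $1$. Since $g/\varphi(g)\le Q^\eps$,
\begin{equation}\label{fq}
f_q(X')\le Q^{2m\eps}\psi^{-m}\mathbf 1(\|qX'\|\le2\psi).
\end{equation}
An interval of length $L$ contains $L\varphi(g)/g+O(Q^\eps)$ integers coprime to $g$. Integrating first over a row on which $|q|$ is attained, we find that $f_q$ has mean $\asymp1$ on every ball of radius $\rho_0$.

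\medskip\noindent\textbf{Definition of the move.}
Let $S_0$ be large and let $\eta=2^{-j}/3$. By Lemma~\ref{restart} there is $S_1$ such that, with probability at least $1-\eta$, some $s\in[S_0,S_1]$ has $U_s(X,e_\infty)<1/2$. Let $s=s(X)$ be the least such level, or $S_0$ if there is none. Take $Q$ large in terms of $S_1$. Choose $q$ uniformly from $\cQ$, independently of $X$. Then choose $X'$ uniformly from the points of $\Omega_q$ within $\rho_0$ of $X$, and make the move with the triple $(X',e(q),s)$.

We have $|X''-X|\le\rho_0+R^{-S_0}$, so (a) holds as $S_0\to\infty$. The implied constants below are independent of $S_0$, $S_1$ and $Q$.

By (M1), given $q$, the density of $X'$ is $\ll Q^{\eps/4}f_q$. The function $f_q$ is constant on plates of direction $e(q)$, and $s$ takes at most $S_1$ values. Therefore
\begin{equation}\label{density}
\text{given $q$, both $X'$ and $\widetilde X$ have density $\ll Q^\eps f_q$.}
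\end{equation}

We next show that
\begin{equation}\label{rival}
\PP(\|hX'\|\le\lambda\mid q)\ll\lambda^m(|h|/\lambda)^{C\eps}
\end{equation}
for all $h\in\Z^n_*$ and $\lambda>0$, subject to the following proviso:
\begin{equation}\label{proviso}
\text{if $h=iq$ with $i\in\Z$, then }\ \lambda\le|i|(1-\zeta)\Psi(q).
\end{equation}
If $\lambda/|h|\ge\rho_0$, the event implies that $\|hX\|\le(n+1)\lambda$, and \eqref{slab} applies. Otherwise $Q\le(|h|/\lambda)^2$. By \eqref{density} it then suffices to show that, for a point of the torus with density $f_q$, the event has probability $\ll Q^{C\eps}\lambda^m$.

If $h$ is not parallel to $q$, then $q^0X'$ and $hX'$ are independent and uniform modulo $\Z^m$ under Lebesgue measure. So the probability is at most $(2\lambda)^m$. If $h=\pm lq^0$ with $l\in\N$, apply Lemma~\ref{overlap}(i) with $W=\Psi(q)/g$ to each of the $m$ independent coordinates of $q^0X'$. The restrictions on $b$ and $w$ cost a factor of at most $Q^{2\eps}$ in each. The case not covered by that lemma is $p=lb/g$. It forces $g\mid l$, because $\gcd(b,g)=1$, and then it contradicts \eqref{proviso}. This proves \eqref{rival}.

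\medskip\noindent\textbf{The probability of success.}
Fix $q$ and a level $s\le S_1$, and let $(k,h)$ be visible at this level for the direction $e(q)$. Apply \eqref{rival} with $\lambda=\delta_{k,h}+\lambda_s(h)\le n+1$. If $h$ is an integer multiple of $q$, then $\lambda_s(h)=0$ and, by \eqref{compatible},
\[
\lambda\le\kappa_k/H_k(q)\le\Psi(q)/2.
\]
So \eqref{proviso} holds. The expected contribution of $(k,h)$ to $U_s(X',e(q))$ is therefore
\[
\ll(\delta_{k,h}/\lambda)^\theta\lambda^m(|h|/\lambda)^{C\eps}\ll\delta_{k,h}^{\,m-a/2}.
\]
By \eqref{short} and \eqref{sparse}, the pairs with $k>k_0$ or $H_k(h)>H_0$ contribute in expectation, over all levels up to $S_1$,
\[
\ll S_1R^{S_1}\Big(H_0^{-a/2}+\sum_{k>k_0}\kappa_k^{1/2}\Big).
\]
Choose $k_0$ and $H_0$, independently of $Q$, so that this contribution is less than $1/2$ with probability at least $1-\eta$.

Only finitely many pairs remain, and their contribution is upper semicontinuous in $(X',e)$. So if $U_s(X,e_\infty)<1/2$, it is less than $1/2$ for all choices of $q$ and $X'$, once $Q$ is large in terms of $X$. Hence for large $Q$ the move succeeds with probability at least $1-3\eta$. After a success $qX''=qX'$, so $X''\in G_j$. This proves (b).

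\medskip\noindent\textbf{The energy.}
Let $\rho_0\le\rho\le1$. Write $\widetilde X=X'+R^{-s}e(q)v$, where $v$ is uniform in $[0,1]^m$ and $(q,v)$ is independent of $X$. If $\widetilde X$ lies in a given ball of radius $\rho$, then $X+R^{-s}e(q)v$ lies in the doubled ball. By (M1) this has probability $\ll\rho^{mn-\eps/2}$ for each of the $O(\log(2/\rho))$ levels with $R^{-s}>\rho$. For all other levels it forces $X$ into the tripled ball. With \eqref{compare} we obtain
\begin{equation}\label{large}
\PP(X''\text{ lies in a given ball of radius }\rho)\ll\rho^{mn-2\eps}\qquad(\rho_0\le\rho\le1).
\end{equation}
This gives (c) at these scales.

Now let $\rho<\rho_0$, so that $Q\le\rho^{-2}$. Average \eqref{fq} over $q\in\cQ$ and use the Fej\'er majorant. By \eqref{density}, the density of $\widetilde X$ is $\ll Q^{C\eps}F$, where
\[
F(X)=\frac1{\#\cQ}\sum_{q\in\cQ}\ \sum_{z\in\Z^m,\ |z|\le1/\psi}c_z\exp\big(2\pi i\,(qX)\cdot z\big),\qquad0\le c_z\le1.
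\]
The frequencies are the matrices $q^{\top}z$, of norm $|q||z|\le Q^C$. By the divisor bound each non-zero frequency occurs $\ll Q^\eps$ times. So by \eqref{block},
\[
\sum_{\xi\ne0}|\widehat F(\xi)|^2|\xi|^{t_0-mn}\ll\frac{Q^\eps}{\#\cQ}\sum_{0<|z|\le1/\psi}(Q|z|)^{\alpha-m}\ll_\alpha\frac{Q^{\alpha-m+\eps}\psi^{-\alpha}}{\#\cQ}\le Q^{2\eps}.
\]
Lemma~\ref{fourier} gives $\Gamma_\rho(\mu_1)\ll\rho^{t_0-C\eps}$. Since $\mu_0\le\mu$, this proves (c). The first assertion of the theorem follows.

\medskip\noindent\textbf{Exact order.}
Suppose that $\cF=\{\Psi\}$ and $\dimh\W(\Psi)<mn$. By what we have proved, $\alpha(\Psi)<m$. Call $q$ \emph{maximal} if $\Psi(q)>0$ and $\Psi(iq)\le|i|\Psi(q)$ for all integers $i\ne0$. Every $q$ in the support has a maximal multiple $q'$, found by maximising $\Psi(iq)/|i|$. The term of $q'$ in \eqref{alpha} is at least that of $q$, and each $q'$ arises from $|q'|^{o(1)}$ vectors $q$. So restricting the series to maximal vectors does not change $\alpha(\Psi)$. We may therefore assume that $\cQ$ consists of maximal vectors.

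For $h$ in the support of $\Psi$ put
\[
\Phi(h)=\Big(1-\frac1{\log(3|h|)}\Big)\Psi(h),\qquad E_h=\{X:\|hX\|\le\Phi(h)\}.
\]
We check that $\lambda=\Phi(h)$ satisfies \eqref{proviso}. Let $h=iq$. If $|i|\Psi(q)\ge1$ this is clear, since $\Phi\le1/2$. Otherwise $|h|\le Q^C$, so $1/\log(3|h|)\ge\zeta$, and it follows from the maximality of $q$.

Next we claim that
\[
\PP(X''\in E_h)\ll|h|^m\big(\Psi(h)/|h|\big)^{m-C\eps}.
\]
Put $\rho=\Phi(h)/|h|$. If $\rho\ge\rho_0$, the claim follows from \eqref{cover} and \eqref{large}. Suppose that $\rho<\rho_0$. The contribution of $\mu_0$ is covered by \eqref{slab}. For $\mu_1$ we condition on $q$. If $h$ is parallel to $q$, then $hX''=hX'$ and \eqref{rival} applies. If not, we use \eqref{compare}, \eqref{density} and the independence noted in the proof of \eqref{rival}.

For small $\eps$ we have $m-C\eps>\alpha(\Psi)$, so the claimed bound is summable over $h$. Thus (d) holds for the sets $E_h$. Almost surely $\|hX_\infty\|\ge\Phi(h)$ for all but finitely many $h$ in the support, and hence $X_\infty\in\Exact(\Psi)$. This completes the proof of Theorem~\ref{general}. \qed

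\subsection{Proof of Theorem~\ref{simultaneous}}\label{simul}

Here $m=1$, $n=d$ and $\cS=\{r\}$, so we drop the index $k$. Constants, including $C$, may also depend on $\tau$. Put $t_i=(1+\tau_i)/(1+r_i)$.

Suppose first that $\Theta>1$, so that there is a non-empty set $I$ with $r(I)t_i>1$ for all $i\in I$. Let $x\in\W_d(\tau)$, and take $(p,q)$ with $|qx_i-p_i|<q^{-\tau_i}$ for all $i$. Put $T=q^{1/r(I)}$. By the pigeonhole principle there is $h\ne0$, supported on $I$, with $|h_i|\le T^{r_i}$ and $q\mid h\cdot p$. Then
\[
H(h)\|hx\|\le\sum_{i\in I}T^{1+r_i}q^{-1-\tau_i}=\sum_{i\in I}q^{(1+r_i)(1/r(I)-t_i)}.
\]
This tends to $0$ as $q\to\infty$, so $x\notin\Bad_d(r)$.

Now suppose that $\Theta<1$. Relabel the coordinates so that $t_1=\min_it_i$. Then $1/2<t_1\le\Theta$. Let $\tau_0=\min(1/2,\tau_1,\dots,\tau_d)$ and fix
\[
0<\eta\le\tfrac18\min(1-\Theta,\tau_0).
\]
Take $\eps$ small in terms of $\eta$. Let $t_0$ be the right-hand side of \eqref{rynne}. We apply Lemma~\ref{limit} with $t'=t_0-C\eta$, with $p_j=1/2$, and with
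\[
G_j=\bigcup_{q>j}\big\{x:\max_iq^{\tau_i}\|qx_i\|<1\big\},\qquad
E_l=\Big\{x:\max_il^{\tau_i}\|lx_i\|\le1-\frac1{\log(3l)}\Big\}.
\]
The sets $G_j$ decrease, so $X_\infty$ will lie in $\Exact_d(\tau)$ with probability at least $1/2$. Letting $\eta\to0$ then proves the theorem. Let $X$ have law $\mu\in\cM$.

\medskip\noindent\textbf{Definition of the move.}
The direction is always $e=(1,0,\dots,0)$. By Lemma~\ref{restart} and Fatou's lemma there are arbitrarily large $s$ with
\begin{equation}\label{goodlevel}
\PP\big(U^*_s(X,e)<1/2\big)\ge3/4.
\end{equation}
We define one move for each such $s$. Determine $Q$ by $R^{-s}=Q^{-1-\tau_1-\eps}$, and put
\begin{gather*}
\zeta=Q^{-\eps},\qquad \rho_0=Q^{-1/2},\qquad T=Q^{t_1+\eta},\qquad \beta_i=T^{-1-r_i},\\
W_i=\min\big(\beta_i,\tfrac12Q^{-1-\tau_i}\big),\qquad w^*=(1-3\zeta)Q^{-1-\tau_1}e.
\end{gather*}
Note that $\beta_i\le\rho_0$ and $W_i\gg Q^{-1-\tau_i-2\eta}$ for all $i$, and that $W_1\le R^{-s}$.

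Choose $(p,q)$ uniformly among the primitive vectors of $\Z^{d+1}$ with
\begin{equation}\label{cone}
(1-\zeta)Q\le q\le Q,\qquad|p_i/q+w^*_i-X_i|\le\beta_i\quad(1\le i\le d).
\end{equation}
Independently choose $w$ uniformly in $\prod_i[0,W_i]$, and put $X'=p/q+w^*+w$. Then $|X'_i-X_i|\le2\beta_i$. So $|X''-X|\le3\rho_0$, which gives (a). After a success,
\begin{equation}\label{window}
1-C\zeta\le q^{\tau_1}|qX''_1-p_1|<1,\qquad q^{\tau_i}|qX''_i-p_i|<1\quad(i\ge2).
\end{equation}
In particular $X''\in G_j$ when $s$ is large.

We must count the solutions of \eqref{cone}. Consider the unimodular lattice $L$ of vectors
\[
\big(q/T,\ T^{r_1}(qX_1-p_1),\dots,T^{r_d}(qX_d-p_d)\big).
\]
By (M2) its dual lattice has no non-zero vector of norm at most $\kappa$. By Mahler's compactness criterion, $L$ lies in a fixed compact family. In these coordinates \eqref{cone} defines a convex body $\cC$ of volume $\asymp\zeta(Q/T)^{d+1}$ that does not contain the origin. Since $T^{1+r_1}|w^*|\le Q^{2\eta}$, it contains a cube of side $\ell\asymp Q^{1-2\eta}/T$. It lies within distance $O(Q^{1+2\eta}/T)$ of the origin, and this is $O(\ell^2)$ by the choice of $\eta$.

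It follows that the number of points of $gL$ in $\cC$ is $g^{-d-1}\vol(\cC)(1+O(g/\ell))$ for $g\le\ell$. It is $O(\ell^{-d-1}\vol\cC)$ for larger $g$, and zero unless $g\ll\ell^2$. So $\cC$ contains at least $(1-\sum_{g\ge2}g^{-3}-o(1))\vol\cC$ primitive points.

By (M1), a given $(p,q)$ satisfies \eqref{cone} with probability $\ll Q^\eps T^{-d-1}$. It is therefore chosen with probability $\ll Q^{2\eps-d-1}$. Let $\PP_0$ be the law under which $q$ is a uniform integer in $[Q/2,Q]$, the vector $p$ is uniform modulo $q$, and $w$ is as before. Then
\begin{equation}\label{reference}
\text{the law of $(q,\ p\bmod q,\ w)$ is $\ll Q^{2\eps}\,\PP_0$.}
\end{equation}

\medskip\noindent\textbf{The probability of success.}
If $H(h)\le\kappa T/(2d)$, then $|h(X-X')|\le2d/T\le\delta_h$. Suppose that such an $h$ contributes to $U_s(X',e)$ and is not exceptional for $X$. Then \eqref{slack} holds, so $h$ contributes at least as much to $U_s^*(X,e)$. By (M2), the exceptional $h$ contribute nothing once $s$ is large in terms of $X$. In view of \eqref{goodlevel} and \eqref{reference}, condition (b) will follow if the visible $h$ with $H(h)>\kappa T/(2d)$ contribute $o(Q^{-2\eps})$ in $\PP_0$-expectation.

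Let such an $h$ have support $I$, and take $i\in I$ with $t_i$ minimal. Put $\lambda=\delta_h+\lambda_s(h)\le d+1$. Apply Lemma~\ref{overlap}(ii) to the $i$th coordinate, keeping $q$ and the other coordinates fixed. The mean of $\gcd(h_i,q)$ over $q$ is $\ll H(h)^\eps$, by the divisor bound. So the expected contribution of $h$ is
\[
\ll\Big(\frac{\delta_h}\lambda\Big)^\theta\Big(\lambda+\frac{H(h)^\eps}Q\min\Big(1,\frac\lambda{|h_i|W_i}\Big)\Big)
\ll H(h)^{-\theta}+\frac{H(h)^\eps}Q\min\Big(1,\frac1{H(h)|h_i|W_i}\Big)^\theta.
\]

Visibility implies that $|h_1|\le Q^{r_1t_1+\eps}$. Hence the first terms on the right add up to
\[
\ll Q^{r_1t_1+\eps}T^{\eps-r_1}\le Q^{2\eps-r_1\eta}.
\]
For the second terms define $Y_i$ by $W_i=Y_i^{-1-r_i}$, so that $Y_i\ll Q^{t_i+\eta}$. Sum over all $h$ with support $I$ and $Y/2<H(h)\le Y$, summing over $h_i$ first. The result is
\[
\ll Q^{-1}Y^{r(I)+\eps}\min(1,Y_i/Y)^{\theta(1+r_i)}.
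\]
Since $\theta(1+r_i)>1+\eps$, the sum over powers of two $Y$ is
\[
\ll Q^{-1}Y_i^{r(I)+\eps}\ll Q^{\Theta-1+\eta+C\eps}\le Q^{-\eta}.
\]
Both totals are $o(Q^{-2\eps})$, which proves (b).

\medskip\noindent\textbf{The energy.}
For $\rho\ge\rho_0$, the bound \eqref{large} follows at once from (M1) and $|X''-X|\le3\rho_0$. Let $\rho<\rho_0$. By \eqref{reference} and the lower bounds for the $W_i$, the density of $\widetilde X$ at $x$ is
\[
\ll Q^{C\eta}\cdot\frac1Q\sum_{Q/2\le q\le Q}\ \prod_iQ^{\tau_i}\mathbf 1(\|qx_i\|\le Q^{-\tau_i})\ll Q^{C\eta}F(x),
\]
where $F$ is obtained from the Fej\'er majorants. Its frequencies are the vectors $qz$ with $|z_i|\le Q^{\tau_i}$. The divisor bound gives
\[
\sum_{\xi\ne0}|\widehat F(\xi)|^2|\xi|^{t_0-d}\ll Q^{\eps-1}\sum_{z\ne0}(Q|z|)^{t_0-d}.
\]
For $0\le u\le\max_i\tau_i$, the terms with $|z|\asymp Q^u$ contribute $\ll Q^{\eps+\chi(u)}$, where
\[
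\chi(u)=t_0(1+u)-(d+1)-\sum_i\max(u-\tau_i,0).
\]
The function $\chi$ is piecewise linear with corners at the $\tau_i$, and it increases up to $\min_i\tau_i$. By \eqref{rynne} it is at most $0$ at every $\tau_i$. So $\chi\le0$ throughout, and the sum is $\ll Q^{2\eps}$. Since $Q\le\rho^{-2}$, Lemma~\ref{fourier} gives $\Gamma_\rho(\mu_1)\ll\rho^{t_0-C\eta}$. This proves (c).

\medskip\noindent\textbf{Exact order.}
Write $\Sigma=\sum_i\tau_i>1$, and for $l\in\N$ put $\rho=l^{-1-\max_i\tau_i}$. Cover $E_l$ by cubes of side $\rho$. By (M1) we have $\mu_0(E_l)\ll l^{C\eps-\Sigma}$. By \eqref{large} the same bound holds for $\mu_1(E_l)$ when $\rho\ge\rho_0$. Suppose then that $\rho<\rho_0$, so that $Q\le l^C$.

The set $E_l$ is a union of boxes centred at the points $p'/l$. If $p'/l=p/q$, then $q\mid l$, because $(p,q)$ is primitive. In that case \eqref{window} shows that, after a success, $X''$ is not in this box; here we use $C\zeta<1/\log(3q)$. So by \eqref{compare} and \eqref{reference},
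\[
\mu_1(E_l)\ll l^{C\eps}\,\PP_0\big(\,|l\widetilde X_i-p'_i|\le2l^{-\tau_i}\text{ for all $i$, for some $p'$ with $p'/l\ne p/q$}\,\big).
\]

Under $\PP_0$ and given $q$, the coordinates of $\widetilde X$ are independent. Each offset $\widetilde X_i-p_i/q$ is independent of $p_i$ and has density at most $1/W_i$. For $i\ge2$ it is uniform in $[0,W_i]$. For $i=1$ its law is at most $Q^\eps$ times the uniform law on $[0,Q^{-1-\tau_1}]$. By Lemma~\ref{overlap}(i), the $i$th inequality holds with $p'_i/l\ne p_i/q$ with probability $\ll Q^\eps l^{-\tau_i}$. It holds with $p_i'/l=p_i/q$ with probability
\[
\ll\frac{\gcd(l,q)}q\min\Big(1,\frac{l^{-1-\tau_i}}{W_i}\Big)\ll\frac{\gcd(l,q)}q\min\Big(1,\frac{Q^{1+2\eta}}l\Big).
\]
At least one coordinate is of the first kind. Averaging over $q$, we obtain
\[
\mu_1(E_l)\ll l^{C\eps-\Sigma}+\frac{l^{C\eps-\tau_0}}Q\min\Big(1,\frac{Q^{1+2\eta}}l\Big).
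\]
The first term is summable over $l$. The sum of the second is $\ll Q^{(1+2\eta)(1-\tau_0/2)-1}$, which tends to $0$ by the choice of $\eta$. This proves (d), and with it Theorem~\ref{simultaneous}. \qed

\end{document}
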